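\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title{Random hysteresis loops with Kac interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Glauber dynamics of $N$ Ising spins in a field whose frequency, and whose distance from the coercive amplitude, are of order $N^{-2/3}$. In the mean field model Carinci proved that the system changes phase with a nontrivial probability. We identify this probability through the ground state of a harmonic oscillator perturbed by white noise, and we extend the result to Kac interactions in every dimension. The mean field value persists down to a critical interaction range. At that range it is replaced by a strictly larger value, which we determine.
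\end{abstract}

\begin{abstract}
Nous \'etudions la dynamique de Glauber de $N$ spins dans un champ oscillant d'amplitude presque coercitive. Nous exprimons la probabilit\'e limite de changement de phase par une formule variationnelle, pour le champ moyen et pour les interactions de Kac en toute dimension, et nous d\'eterminons la port\'ee critique \`a laquelle les effets spatiaux apparaissent.
\end{abstract}

\section{Introduction}

Below the critical temperature, the magnetization of a ferromagnet depends on the history of the applied field. Mean field theory gives two stable branches $X_\pm(h)$. The upper one ends at $h=-h_c$ and the lower one at $h=h_c$. Under a slow forcing $h(t)=-A\cos\omega t$, the infinite system stays on one branch if $A<h_c$ and runs through a hysteresis loop if $A>h_c$. For $N$ spins and $A$ close to $h_c$, thermal fluctuations decide between these two behaviors.

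Berglund and Gentz \cite{BG1,BG2} analyzed this effect for the Langevin equation
\[
dx=(x-x^3+h(t))\,dt+N^{-1/2}dw .
\]
For $A=h_c$, transitions are rare when $\omega\gg N^{-2/3}$ and likely when $\omega\ll N^{-2/3}$. Carinci \cite{Ca} treated the borderline case $A=h_c$, $\omega=N^{-2/3}$ for the Curie--Weiss model. The main theorem of \cite{Ca} says that the probability of a transition converges to some $p_-\in(0,1)$, the explosion probability of a diffusion. The extension to Kac potentials, where spatial effects enter, is proposed there as the next problem.

Two later works are close to this question. Berglund and Nader \cite{BN} extended the weak and strong noise estimates to stochastic PDEs on the circle, without identifying a limit at the critical scaling. Ritchie, Karabacak and Sieber \cite{RKS} computed the critical transition probability numerically for the scalar equation. Stochastic PDE limits of Kac models are known near the critical temperature \cite{BPRS,MW,GMW}, where the nonlinearity is confining. Near the coercive field one expects a quadratic nonlinearity, as in the theory of spinodal nucleation \cite{KU}, and solutions explode.

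We obtain the following results, for all $A=h_c+aN^{-2/3}$ and $\omega=bN^{-2/3}$.
\begin{itemize}
\item Carinci's theorem holds for a large class of translation invariant interactions, and $p_-$ is the distribution function of an explicit variational quantity. In the mean field case this is the ground state energy of $-d^2/ds^2+s^2+\xi\dot W$.
\item For Kac potentials in dimension $d$, spatial effects appear at the range $N^{5/6}$ if $d=1$, $N^{1/3}\sqrt{\log N}$ if $d=2$, and $N^{2/(3d)}$ if $d\ge3$. At this range $p_-$ is governed by a stochastic PDE if $d=1$, and by a shift of the coercive field if $d\ge2$.
\item The phases visited form a Markov chain in the limit, also after an arbitrarily large number of cycles.
\end{itemize}
We do not treat ranges of smaller order than the critical one.

The scalings are those of \cite{Ca}. We subtract a stochastic convolution as in \cite{DD,MW}. The link between explosion and the bottom of a spectrum is the classical Riccati transform \cite{Ha,RRV}. Its parabolic version below is a duality criterion of the type introduced by Baras and Pierre \cite{BP}; we prove the form that we need.

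\section{Definitions and results}

{\bf The Ising model and its dynamics.} The sites form an abelian group $\Gamma$ with $N$ elements. The interaction is an even function $J=J_N\ge0$ on $\Gamma$ with
\begin{equation}\label{J}
\sum_iJ(i)=1,\qquad J(0)\le CN^{-1},\qquad \max_i J(i)\le CN^{-2/3}.
\end{equation}
We write $Jf(i)=\sum_jJ(i-j)f(j)$. The energy of $\sigma\in\{-1,1\}^\Gamma$ is $-\frac12\sum_i\sigma(i)J\sigma(i)-h\sum_i\sigma(i)$. Fix $\beta>1$. In the Glauber dynamics each spin $\sigma(i)$ is replaced, at rate one, by a new spin with mean
\[
q_i=\tanh\beta\big(J\sigma(i)-J(0)\sigma(i)+h\big).
\]
The local magnetization is $m(t,i)=J\sigma_t(i)$. Its average over $i$ is the total magnetization $\bar m(t)=N^{-1}\sum_i\sigma_t(i)$. The choice $J\equiv1/N$ gives the model of \cite{Ca}.

\medskip
{\bf The branches and the field.} Put
\[
F(x,h)=-x+\tanh\beta(x+h),\qquad x_c=\sqrt{1-1/\beta},\qquad h_c=x_c-\beta^{-1}\operatorname{artanh}x_c .
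\]
For $h>-h_c$ let $X_+(h)$ be the largest zero of $F(\cdot,h)$, and let $X_-(h)=-X_+(-h)$. At $(x_c,-h_c)$ one has $F=\partial_xF=0$, $\partial_hF=1$ and $\partial_x^2F=-2\beta x_c$. We take
\[
h_N(t)=-A_N\cos\omega_Nt,\qquad N^{2/3}(A_N-h_c)\to a\in\R,\qquad N^{2/3}\omega_N\to b\in(0,\infty),
\]
and set
\begin{equation}\label{const}
\mu=\Big(\frac2{\beta x_ch_cb^2}\Big)^{1/4},\qquad \nu=\beta x_c\mu,\qquad \xi^2=\frac{2\mu\nu^2}\beta .
\end{equation}
The last quantity is the variance of the limit noise; it is denoted by $\xi$ in \cite{Ca}.

\medskip
{\bf The interactions.} Let $\lambda_k$ be the eigenvalues of $J$, indexed by the characters of $\Gamma$, with $\lambda_0=1$. Define
\[
\Delta_N=N^{1/3}\min_{k\ne0}(1-\lambda_k),\qquad K_N=N^{-1/3}\sum_{k\ne0}\frac{\lambda_k^2}{1-\lambda_k}.
\]
A \emph{Kac interaction} of range $\ell\le L/2$ on $\Gamma=(\mathbb Z/L\mathbb Z)^d$, $N=L^d$, has $J(0)=0$ and $J(i)$ proportional to $\phi(i/\ell)$ for $i\neq0$. Here $\phi\ge0$ is a fixed smooth radial function, supported in the unit ball, with $\int\phi=1$. Put $\phi_2=d^{-1}\int|x|^2\phi$. We consider two cases.
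\begin{itemize}
\item[(I)] $\Delta_N\to\infty$ and $K_N\to K\in[0,\infty)$. We then put
\[
D=\infty,\qquad \alpha=\beta x_c\mu^2(a+x_cK).
\]
\item[(II)] $J$ is a Kac interaction with $d=1$ and $\ell/N^{5/6}\to\ell_0\in(0,\infty)$. We then put
\[
D=\mu\phi_2\ell_0^2/2,\qquad \alpha=\beta x_c\mu^2a .
\]
\end{itemize}

{\bf The random threshold.} Let $\T=\R/\mathbb Z$ and let $\dot W$ be white noise on $\R\times\T$, regarded as a random distribution. With $\LL=\partial_s+D\partial_x^2$, define
\begin{equation}\label{Lambda}
\Lambda_D=\inf\Big\{\iint\Big[\frac{(\LL f)^2}{4f}+s^2f\Big]ds\,dx+\xi\dot W(f)\ :\ f\in C_c^\infty,\ f\ge0,\ \iint f=1\Big\},
\end{equation}
where $0/0=0$. For $D=\infty$ we use the following convention throughout: functions on $\T$ are restricted to be constant, the term $D\partial_x^2$ is dropped, and $\dot W$ is replaced by its spatial mean. Substituting $f=\psi^2$ gives
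\[
\Lambda_\infty=\inf_{\psi\in C_c^\infty(\R),\ \|\psi\|_{L^2}=1}\Big\{\int(\psi'^2+s^2\psi^2)\,ds+\xi\dot W(\psi^2)\Big\},
\]
the ground state energy of $-d^2/ds^2+s^2+\xi\dot W$. Let $p_D(\alpha)=\p\{\Lambda_D<\alpha\}$.

\begin{thm}\label{thm:law}
For $D\in(0,\infty]$, the function $p_D$ is continuous and strictly increasing from $\R$ onto $(0,1)$, and $1-p_D$ is log-concave. For $D<\infty$ and every $\alpha$ one has $p_D(\alpha)>p_\infty(\alpha)$. Moreover $p_D(\alpha)\to1$ as $D\to0$.
\end{thm}

{\bf The main theorem.} Fix $x_*\in(x_c,X_+(0))$ and let $\Omega^\pm=\{\sigma:\pm J\sigma(i)\ge x_*\text{ for all }i\}$. Let $\HH^\pm_\gamma(I)$ be the event that
\begin{equation}\label{H}
|\bar m(t)-X_\pm(h_N(t))|\le N^{-1/2+\gamma},\qquad \max_i|m(t,i)-X_\pm(h_N(t))|\le N^{-1/3+\gamma}
\end{equation}
for all $t$ with $\omega_Nt\in I$.

\begin{thm}[Main theorem]\label{thm:main}
Assume \eqref{J} and either (I) or (II). Put $p_-=p_D(\alpha)$ and $p_+=1-p_-$. Let $\gamma\in(0,\frac16)$ and $\eta\in(0,\frac\pi4)$. Uniformly over initial configurations in $\Omega^+$ at time $-\pi/(2\omega_N)$,
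\begin{align}
\lim_{N\to\infty}\p\big\{\HH^+_\gamma([-\tfrac\pi2+\eta,-\eta])\big\}&=1,\label{main1}\\
\lim_{N\to\infty}\p\big\{\HH^\pm_\gamma([\eta,\tfrac\pi2])\big\}&=p_\pm .\label{main2}
\end{align}
If the initial configuration satisfies \eqref{H} with an exponent $\gamma'<\gamma$, the interval in \eqref{main1} may be replaced by $[-\frac\pi2,-\eta]$.
\end{thm}

The theorem of \cite{Ca} corresponds to $J\equiv1/N$, $a=0$, $b=1$. Its constant is therefore $p_-=\p\{\Lambda_\infty<0\}$.

For Kac interactions define
\[
\ell_*=N^{5/6}\quad(d=1),\qquad \ell_*=N^{1/3}\sqrt{\log N}\quad(d=2),\qquad \ell_*=N^{2/(3d)}\quad(d\ge3).
\]

\begin{coro}\label{cor:kac}
Theorem \ref{thm:main} applies to every Kac interaction with $\ell/\ell_*\to\ell_0\in(0,\infty]$. If $\ell_0=\infty$, then $p_-$ has the mean field value $p_\infty(\beta x_c\mu^2a)$. If $\ell_0<\infty$, then we are in case (II) for $d=1$, and in case (I) for $d\ge2$, with
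\begin{equation}\label{K}
K=\frac1{6\pi\phi_2\ell_0^2}\quad(d=2),\qquad K=\frac1{(2\pi\ell_0)^d}\int_{\R^d}\frac{\hat\phi(p)^2}{1-\hat\phi(p)}\,dp\quad(d\ge3),
\end{equation}
where $\hat\phi(p)=\int e^{-\mathrm ip\cdot x}\phi(x)dx$. For $\ell_0<\infty$, $p_-$ is strictly larger than the mean field value, and it tends to $1$ as $\ell_0\to0$.
\end{coro}

{\bf Many cycles.} Let $t_k=(k-\frac12)\pi/\omega_N$. During $[t_k,t_{k+1}]$ the field opposes the phase of sign $(-1)^k$. Put $\iota_k=\pm1$ if $(-1)^k\sigma_{t_k}\in\Omega^\pm$, and $\iota_k=0$ otherwise. Let $\mathcal X$ be the Markov chain on $\{1,-1\}$ that goes from $1$ to $1$ with probability $p_-$, and from $-1$ to $1$ with probability one.

\begin{coro}\label{cor:cycles}
Under the assumptions of Theorem \ref{thm:main}, $(\iota_k)_{k\ge0}$ converges in law to $\mathcal X$ started from $1$. For arbitrary initial configurations and arbitrary integers $k_N\to\infty$, the sequence $(\iota_{k_N+k})_{k\ge0}$ converges in law to the stationary version of $\mathcal X$. In particular, the probability of a change of phase in the $k_N$-th half period tends to $p_-/(2-p_-)$.
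\end{coro}

\section{Outline of proof}

We identify functions on $\Gamma$ with step functions on $\T$ having $N$ equal steps. The order of the sites is the natural one in case (II) and arbitrary in case (I). The norms $\|\cdot\|_p$ are those of $L^p(\T)$, $\bar f$ is the mean of $f$, and $\Pi f=f-\bar f$. Inequalities between functions hold at every point. Constants $c,C>0$ do not depend on $N$, which is taken large. In pathwise arguments they may depend on the sample point.

\medskip
{\bf Scalings.} Put $\eps=N^{-1/3}$ and $t=\mu s/\eps$. The half period becomes $|s|\le S_N$, with $S_N\asymp1/\eps$. Let
\[
Y_N(s)=\nu\eps^{-1}(m(t)-x_c),\qquad M_i(s)=\nu\eps^{-1}\Big(\sigma_t(i)-\int_{t_0}^t(q_i-\sigma(i))\Big).
\]
The $M_i$ are martingales without common jumps. Their jumps have size $2\nu/\eps$, and
\begin{equation}\label{bracket}
d\langle M_i\rangle=2\mu\nu^2N(1-\sigma(i)q_i)\,ds .
\end{equation}
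With $\A=\mu\eps^{-1}(J-1)$ and $G_N(s,y)=\mu\nu\eps^{-2}F(x_c+\eps y/\nu,h_N(t))$, we have
\[
dY_N=\A Y_N\,ds+J[G_N(s,Y_N)+e_N]\,ds+J\,dM .
\]
The error $e_N$ comes from $J(0)$ and satisfies $|e_N|\le C\eps$.

Let $y_N=\nu(x_c+x_*)/\eps$, so that $y=-y_N$ corresponds to the magnetization $-x_*$. For $|s|\le S_N$,
\begin{gather}
|\partial_y^2G_N|\le C,\qquad|\partial_yG_N|\le C(1+|s|+|y|),\qquad \partial_yG_N\ge-\mu/\eps,\label{G1}\\
G_N(s,y)\ge cs^2-C(1+|sy|+y^2),\label{G2}\\
G_N(s,y)\le C(1+s^2)-c\min(y^2,|y|/\eps)\ \ \text{for }y\ge-y_N,\qquad G_N(s,-y_N)\le-c\eps^{-2}.\label{G3}
\end{gather}
Indeed $c\eps^2s^2-C\eps^2\le h_N+h_c\le C\eps^2(1+s^2)$, and Taylor's formula gives \eqref{G1} and \eqref{G2}. For \eqref{G3}, use in addition that $F(\cdot,-h_c)<0$ on $[-x_*,\infty)\setminus\{x_c\}$, and that $F(-x_*,h)\le F(-x_*,0)<0$ for $h\le0$. For bounded $s$, the choice \eqref{const} gives
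\begin{equation}\label{G4}
|G_N(s,y)-(s^2-\alpha_0-y^2)|\le o(1)(1+y^2)+C\eps|y|^3,\qquad \alpha_0=\beta x_c\mu^2a .
\end{equation}

{\bf Removing the noise.} Define $Z_N$ by
\[
dZ_N=(\A Z_N-\bar Z_N)\,ds+J\,dM,\qquad Z_N(-S_N)=0 .
\]
Then $V_N=Y_N-Z_N$ is continuous and solves
\begin{equation}\label{VN}
\partial_sV_N=\A V_N+J[G_N(s,V_N+Z_N)+\bar Z_N+e_N].
\end{equation}
Regard $Z_N$ and $e_N$ as given. The last inequality in \eqref{G1} makes this system cooperative, so it obeys the comparison principle. We measure the noise by
\[
\zeta_N(s)=1+\|Z_N(s)\|_6^3,\qquad \Xi_N=\Big(\int_{-S_N}^{S_N}\frac{\zeta_N(s)^{12}}{(1+|s|)^2}\,ds\Big)^{1/12},
\]
and we use the stopping time $\tau_N=\inf\{s\ge-\eps^{-1/4}:\|V_N(s)\|_\infty\ge\eps^{-1/2}\}$.

Let $Z$ be the stationary solution of $\partial_sZ=D\partial_x^2Z-\bar Z+\xi\dot W$. The limit of \eqref{VN} is
\begin{equation}\label{V}
\partial_sV=D\partial_x^2V+s^2-\alpha-(V+Z)^2+\bar Z .
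\end{equation}
Thus $Y=V+Z$ solves $\partial_sY=D\partial_x^2Y+s^2-\alpha-Y^2+\xi\dot W$. In case (I) the nonconstant modes disappear from the limit. Their mean square does not, and it produces the shift $\alpha-\alpha_0$.

The main theorem follows from four propositions and an estimate on the stable branches. They are proved in Sections \ref{sec:crit}--\ref{sec:far}.

\begin{prop}\label{prop:conv}
Every subsequence has a further subsequence along which the spin processes and $\dot W$ can be realized on one probability space so that, almost surely, $\sup_N\Xi_N<\infty$ and the following holds. Suppose that, for some $T>0$ and along some subsequence, $\tau_N>-T$ and $V_N(-T)\to v$ weakly-$*$ in $L^\infty$. Let $V$ solve \eqref{V} with $V(-T)=v$ (with $V(-T)=\bar v$ if $D=\infty$), and let $\tau$ be its lifetime. Then $\|V_N(s)-V(s)\|_\infty\to0$ along that subsequence, for every $s\in(-T,\tau)$.
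\end{prop}

\begin{prop}\label{prop:dich}
Let $c_0\in(0,\frac12]$. Almost surely, the following holds for all large $T$.
\begin{itemize}
\item[(i)] If $\Lambda_D<\alpha$, every solution of \eqref{V} started at time $-T$ has a finite lifetime $\tau$. It is bounded above on $[-T,\tau)$, and $\liminf_{s\uparrow\tau}\bar V(s)=-\infty$.
\item[(ii)] If $\Lambda_D>\alpha$, every solution with $V(-T)\ge c_0T$ is global, and $\liminf_{s\to\infty}\min V(s)/s\ge\frac12$.
\end{itemize}
\end{prop}

The next two statements are deterministic. They concern any sequence of paths with $\sup_N\Xi_N<\infty$ and initial configurations in $\Omega^+$.

\begin{prop}\label{prop:escape}
Let $I$ be a bounded interval and $H\ge0$. Suppose that for every $R$ there is $s_1\in I$ such that, for large $N$, the functions $V_N(s_1)$ are uniformly bounded, $V_N(s_1)\le H$ and $\bar V_N(s_1)\le-R$. Then, for large $N$,
\begin{equation}\label{Eminus}
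V_N(s)\le-y_N+\eps^{-7/8}\qquad\text{for all }s\in[\eps^{-1/2},S_N].
\end{equation}
\end{prop}

\begin{prop}\label{prop:entr}
There are deterministic constants $c_1\in(0,\frac14]$ and $C_1$, and a number $T_0$ depending on $\sup_N\Xi_N$, such that for large $N$:
\begin{itemize}
\item[(i)] $c_1|s|/2\le V_N(s)\le2C_1|s|$ on $[-S_N,-T_0]$;
\item[(ii)] if $T'\ge T_0$ and $V_N(T')\ge c_1T'$, then $V_N(s)\ge c_1s/2$ on $[T',S_N]$.
\end{itemize}
\end{prop}

\section{Convergence in the critical region}\label{sec:crit}

Put
\[
g_k=\mu\eps^{-1}(1-\lambda_k),\qquad \kappa(u)^2=\sum_{k\ne0}\lambda_k^2e^{-2ug_k},\qquad P_u^N=e^{u\A}J .
\]
We let $P^N_u$ act on $L^2(\T)$ by first averaging over each step. Let $P_u=e^{uD\partial_x^2}$, with $P_uf=\bar f$ if $D=\infty$. In both cases (I) and (II), $\Delta_N\ge c$ and $K_N\le C$; for (II) see Lemma \ref{lem:kac}. Expanding in characters gives
\begin{equation}\label{kappa}
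\min_{k\neq0}g_k\ge c,\qquad \|P^N_u\|_{2\to\infty}\le1+\kappa(u),\qquad \int_0^\infty\kappa(u)^2du=\frac{K_N}{2\mu}\le C .
\end{equation}

\begin{lemma}\label{lem:semi}
\begin{itemize}
\item[(a)] There is $u_0$ such that all entries of $e^{u_0\A}$ are at least $1/(2N)$.
\item[(b)] $\|P^N_u-P_u\|_{2\to\infty}\to0$ in $L^{3/2}(0,U)$ for every $U<\infty$. In case (II) the convergence holds in $L^2(0,\infty)$.
\item[(c)] If $v_N\to v$ weakly-$*$ in $L^\infty$, then $\|e^{u\A}v_N-P_uv\|_\infty\to0$ for each $u>0$.
\end{itemize}
\end{lemma}

\begin{proof}
Separating the modes with $\lambda_k\le\frac12$ from the others,
\begin{equation}\label{trace}
\sum_{k\ne0}e^{-2ug_k}\le Ne^{-\mu u/\eps}+4\kappa(u)^2 .
\end{equation}
Since $\kappa$ decreases, $\kappa(u)^2\le C/u$. Also $|Ne^{u\A}(i,j)-1|\le\sum_{k\neq0}e^{-ug_k}$. This gives (a).

In case (I), $\kappa(u)^2\le e^{-u\mu\Delta_N}\kappa(u/2)^2\to0$ for each $u>0$. With the $L^2$ bound in \eqref{kappa} this gives (b), and with \eqref{trace} it gives (c).

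In case (II), Lemma \ref{lem:kac} gives $\lambda_k\to1$ and $g_k\to D(2\pi k)^2$ for each fixed $k\in\mathbb Z$. It also gives $g_k\ge c\min(k^2,1/\eps)$. Moreover $\sum_k\lambda_k^2=N\sum_i J(i)^2\le CN^{1/6}$. Hence
\[
\sum_{|k|>n}\frac{\lambda_k^2}{g_k}\le\frac Cn+CN^{-1/6},\qquad \sum_{|k|>n}e^{-2ug_k}\le\sum_{|k|>n}e^{-cuk^2}+Ne^{-cu/\eps}.
\]
So the modes $|k|>n$ are negligible in (b) and (c) as $N\to\infty$ and then $n\to\infty$. Each of the remaining characters converges uniformly to $e^{2\pi \mathrm ikx}$.
\end{proof}

We have $Z_N(s)=\int_{-S_N}^sQ_{s-r}\,dM(r)$, where $Q_u=P^N_u\Pi+e^{-u}(1-\Pi)$. By \eqref{J},
\begin{equation}\label{Q}
|Q_u(i,j)|\le C\eps^2,\qquad \sum_jQ_u(i,j)^2=N^{-1}\big(e^{-2u}+\kappa(u)^2\big).
\end{equation}
For fixed $s$ and $i$, $Z_N(s,i)$ is thus the terminal value of a martingale with bracket at most $C$ and jumps at most $C\eps$. By \eqref{ros},
\begin{equation}\label{mom}
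\E|Z_N(s,i)|^p\le C_p\quad\text{for all }p\geq 2,\qquad\text{and hence}\qquad \E\,\Xi_N^{12}\le C .
\end{equation}

Realize the dynamics with independent Poisson clocks carrying uniform marks in $[-1,1]$. At an update, the spin becomes $+1$ exactly when the mark is at most $q_i$. This construction preserves the order of configurations. Define $\sigma^0$ with the same clocks and marks, with $x_c$ in place of $q_i$, starting from independent spins of mean $x_c$. Let $M^0$ and $Z^0_N$ be the corresponding processes. The $M^0_j$ are independent. Since $1-x_c^2=1/\beta$, \eqref{bracket} gives $\E\,d\langle M_j^0\rangle=\xi^2N\,ds$.

\begin{lemma}\label{lem:ref}
In case (II), $Z_N^0\to Z$ in law in $L^2_{\rm loc}(\R\times\T)$. In case (I), $\bar Z_N^0\to Z$ in law in $L^2_{\rm loc}(\R)$, and $\|\Pi Z^0_N(s)\|_2^2\to\alpha-\alpha_0$ in $L^1(\p)$, locally uniformly in $s$.
\end{lemma}

\begin{proof}
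Write $Z_N^0=\sum_jX_j$, where $X_j$ is the contribution of $M_j^0$. The $X_j$ are independent and centered. The quadratic variation of the $L^2(\T)$-valued martingale with terminal value $X_j(s)$ is at most $\int k(s-r)\,d\mathcal N_j(r)$. Here $\mathcal N_j$ is the clock at $j$, of rate $\mu/\eps$, and $k(u)=4\nu^2\eps^{-2}\|Q_u(\cdot,j)\|_2^2$. By \eqref{Q}, $k\le C\eps^2$ and $\mu\eps^{-1}\int k\le C/N$. The Burkholder--Davis--Gundy inequality gives
\begin{equation}\label{lyap}
\sum_j\E\|X_j(s)\|_2^4\le CN(N^{-2}+\eps^2N^{-1})\to0 .
\end{equation}

In case (II), $Z_N^0$ has the same covariance as the Gaussian field $\xi\int_{-S_N}^sQ_{s-r}\,dW(r)$. By Lemma \ref{lem:semi}(b), this field converges to $Z$ in mean square on $I\times\T$, for every bounded $I$. So the covariance operators converge in trace norm, which gives tightness in $L^2(I\times\T)$. Lyapunov's central limit theorem applies to each linear functional, by \eqref{lyap}, and identifies the limit. The same argument applies to $\bar Z^0_N$ in case (I).

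In case (I), the covariance operator $\mathcal C$ of $\Pi Z_N^0(s)$ has eigenvalues
\[
\xi^2\lambda_k^2\,\frac{1-e^{-2g_k(s+S_N)}}{2g_k},\qquad k\neq0 .
\]
Hence $\operatorname{tr}\mathcal C\to\xi^2K/(2\mu)=\beta x_c^2\mu^2K=\alpha-\alpha_0$, and $\|\mathcal C\|\le C/\Delta_N\to0$. By independence,
\[
\operatorname{Var}\|\Pi Z_N^0(s)\|_2^2\le\sum_j\E\|X_j(s)\|_2^4+2\operatorname{tr}\mathcal C^2\to0 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:coup}
$\E\big[\one_{s<\tau_N}\|Z_N(s)-Z_N^0(s)\|_2^2\big]\to0$, locally uniformly in $s$.
\end{lemma}

\begin{proof}
Write $q,\sigma,\sigma^0$ as functions of the rescaled time $r$. At an update of site $i$, the two new spins differ with probability $|q_i-x_c|/2$. Therefore
\[
d\langle M_i-M_i^0\rangle\le CN\big(|q_i-x_c|+|\sigma(i)-\sigma^0(i)|\big)\,dr .
\]
We have $|q_i-x_c|\le C(\eps|Y_N|+|h_N+h_c|+1/N)$. For $-\eps^{-1/4}\le r\le s$, the definition of $\tau_N$ and \eqref{mom} then give
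\[
\E[\one_{r<\tau_N}\|q-x_c\|_1]\le C\eps^{1/2}.
\]
The drift of $\|\sigma-\sigma^0\|_1$ is $\mu\eps^{-1}(\|q-x_c\|_1-\|\sigma-\sigma^0\|_1)$. Apply Dynkin's formula to $e^{\mu r/\eps}\|\sigma-\sigma^0\|_1$, stopped at $\tau_N$. This gives
\[
\E[\one_{r<\tau_N}\|\sigma-\sigma^0\|_1]\le C\eps^{1/2}\qquad\text{for }1-\eps^{-1/4}\le r\le s .
\]
Now stop the stochastic integral defining $Z_N-Z_N^0$ at $\tau_N$ and use \eqref{Q}. The expectation in the statement is at most
\[
C\eps^{1/2}+C\int_{s+\eps^{-1/4}-1}^\infty(e^{-2u}+\kappa(u)^2)\,du ,
\]
which tends to zero by \eqref{kappa}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:conv}]
By \eqref{mom}, $\Xi_N$ is tight. Pass to a subsequence and use Skorokhod's representation, carrying the spin processes along by regular conditional distributions. We may then assume that, almost surely, $\Xi_N$ converges and the convergences of Lemmas \ref{lem:ref} and \ref{lem:coup} hold after integration over any bounded time interval. The white noise is recovered from $Z$ through its equation. Fix such a sample point.

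Let $s_1\in(-T,\tau)$, and put
\[
d_N(s)=\|V_N(s)-V(s)\|_\infty,\qquad d_N^0(s)=\|e^{(s+T)\A}V_N(-T)-P_{s+T}v\|_\infty .
\]
By Lemma \ref{lem:semi}(c), $d_N^0$ is bounded and tends to zero pointwise on $(-T,s_1]$. Fix a constant
\[
H>1+\sup_{[-T,s_1]}\|V\|_\infty+\sup_N\|V_N(-T)\|_\infty+\sup_{N,s}d_N^0(s).
\]
We work on $[-T,s_1]$ until $\|V_N\|_\infty$ first reaches $H$. These times precede $\tau_N$. Put
\[
\Phi_N=G_N(r,V+Z_N)+\bar Z_N+e_N,\qquad \Phi=r^2-\alpha-(V+Z)^2+\bar Z .
\]
The difference of the integral terms in the mild forms of \eqref{VN} and \eqref{V} is
\begin{multline*}
\int_{-T}^sP^N_{s-r}\big[G_N(r,V_N+Z_N)-G_N(r,V+Z_N)\big]dr\\
+\int_{-T}^s(P^N_{s-r}-P_{s-r})\Phi_N\,dr+\int_{-T}^sP_{s-r}(\Phi_N-\Phi)\,dr .
\end{multline*}
The second integral tends to zero uniformly, by Lemma \ref{lem:semi}(b) and the bound $\|\Phi_N\|_2\le C\zeta_N$.

So does the third. By \eqref{G4}, we may replace $\Phi_N$ there by $r^2-\alpha_0-(V+Z_N)^2+\bar Z_N$. In case (II), $\one_{r<\tau_N}(Z_N-Z)$ tends to zero in $L^2$ of space-time and is bounded in $L^6$. Hence it tends to zero in $L^4$, and it remains to note that $\|P_u\|_{2\to\infty}$ is locally square integrable. In case (I), $P_u$ takes the mean and $V$ is constant in space. We use
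\[
\overline{(V+Z_N)^2}=(V+\bar Z_N)^2+\|\Pi Z_N\|_2^2 ,
\]
whose last term converges to $\alpha-\alpha_0$ in $L^1(dr)$.

By \eqref{G1} and \eqref{kappa}, the first integral has norm at most $C\int(1+\kappa(s-r))\zeta_N(r)d_N(r)\,dr$. H\"older's inequality with exponents $2,6,3$ yields
\[
d_N(s)\le d_N^0(s)+o(1)+C\Big(\int_{-T}^sd_N(r)^3dr\Big)^{1/3}.
\]
Cubing and applying Gronwall's lemma gives $d_N\le d_N^0+o(1)$ uniformly. So the level $H$ is not reached, and $d_N(s_1)\to0$.
\end{proof}

\section{Behavior of the limit equation}\label{sec:limit}

The field $Z$ is Gaussian, stationary in time and locally H\"older continuous. Hence $\|Z(s)\|_\infty=o(|s|)$ almost surely. Fix such a path. For bounded initial data, \eqref{V} has a unique maximal mild solution. It is classical after the initial time and obeys the comparison principle. If its lifetime is finite, its supremum norm is unbounded. We write $Y=V+Z$.

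\begin{lemma}\label{lem:L1}
Every solution satisfies $V(s)\le C(1+|s|^3)$. If its lifetime $\tau$ is finite, then $\liminf_{s\uparrow\tau}\bar V(s)=-\infty$.
\end{lemma}

\begin{proof}
Dropping the square in \eqref{V} gives the upper bound. If $\bar V$ were also bounded below, then $\|Y\|_1$ would be bounded up to $\tau$. We have $\|P_u\|_{1\to\infty}\le C(1+u^{-1/2})$ and $\|Y^2\|_1\le\|Y\|_1\|Y\|_\infty$. Therefore
\[
\|V(s)\|_\infty\le C+C\int^s(s-r)^{-1/2}\big(1+\|V(r)\|_\infty\big)\,dr .
\]
The singular Gronwall lemma bounds $V$ up to $\tau$, a contradiction.
\end{proof}

\subsection*{Duality}

Consider continuous functions $f\ge0$ with bounded weak derivatives $\partial_sf$ and $\partial_x^2f$. For a time interval $I$, put
\[
\EE_\alpha(f;I)=\int_I\int_\T\Big[\frac{(\LL f)^2}{4f}-Z\LL f+(\bar Z+s^2-\alpha)f\Big].
\]
For smooth compactly supported $f$ we have $\xi\dot W(f)=\iint(\bar Zf-Z\LL f)$. So \eqref{Lambda} gives
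\begin{equation}\label{var}
\EE_\alpha(f;\R)\ge(\Lambda_D-\alpha)\iint f .
\end{equation}
This extends to all compactly supported $f$ in the larger class. Indeed $(p,f)\mapsto p^2/f$ is jointly convex, so mollification does not increase the first term, and the other terms converge.

If $V$ solves \eqref{V} on $[s_0,s_1]$, integration by parts gives
\begin{equation}\label{dual}
\EE_\alpha(f;[s_0,s_1])=\int_{s_0}^{s_1}\!\!\int_\T\frac{(\LL f-2Yf)^2}{4f}+\Big[\int_\T Vf\Big]_{s_0}^{s_1}.
\end{equation}
We shall use the function $f(s)=(s_1+1-s)^2$ on $[s_1,s_1+1]$, for which
\begin{equation}\label{cut}
\EE_\alpha(f;[s_1,s_1+1])\le C(1+s_1^2).
\end{equation}
By \eqref{dual} and \eqref{cut}, every global solution satisfies
\begin{equation}\label{low}
\bar V(s)\ge-C(1+s^2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:dich}]
(i) There is a compactly supported test function with $\EE_\alpha(f;\R)<0$. Let $-T$ precede its support. For a global solution, \eqref{dual} would give $\EE_\alpha(f;\R)\ge0$. So the lifetime is finite, and Lemma \ref{lem:L1} applies.

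(ii) By comparison we may assume $V(-T)\equiv c_0T$. Fix $\alpha'\in(\alpha,\Lambda_D)$. Let $V'$ be the solution with the same initial value and with parameter $\alpha'$.

\emph{Step 1: $V'$ is global.} There is $T_1$ such that, for $|s|\ge T_1$, the function $c_0|s|$ is a subsolution and $\|Z(s)\|_\infty\le c_0|s|$. For $T>T_1$, $V'$ therefore exists on $[-T,-T_1]$, and $Y'=V'+Z\ge0$ there.

Suppose that its lifetime is finite. By Lemma \ref{lem:L1}, we can choose $s_1>-T_1$ such that $\bar V'(s_1)+C(1+s_1^2)\le0$, where $C$ is the constant of \eqref{cut} for $\alpha'$. Solve the backward linear problem
\[
\LL f_0=2Y'f_0\ \text{ on }[-T,s_1],\qquad f_0(s_1)\equiv1 .
\]
Its solution is classical and positive. The mean $\bar f_0$ is nondecreasing on $[-T,-T_1]$, because $Y'\ge0$ there. Put $n=(T-T_1)/2$ and $\chi(s)=\min(1,(s+T)/n)$. Let $f=\chi^2f_0$ on $[-T,s_1]$, $f=(s_1+1-s)^2$ on $[s_1,s_1+1]$, and $f=0$ elsewhere. On $[-T,s_1]$ we have $(\LL f-2Y'f)^2/(4f)=\chi'^2f_0$. By \eqref{dual} and \eqref{cut},
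\[
\EE_{\alpha'}(f;\R)\le n^{-2}\int_{-T}^{-T+n}\bar f_0\le n^{-2}\int_{-T+n}^{-T+2n}\bar f_0\le n^{-2}\iint f .
\]
By \eqref{var}, $\Lambda_D\le\alpha'+n^{-2}$. This fails for large $T$. So $V'$ is global, and so is $V\ge V'$.

\emph{Step 2: $V$ returns to the upper branch.} Take $S$ so large that, for $s\ge S$, the function $s/2$ is a subsolution of \eqref{V} and $\|Z(s)\|_\infty\le s/2$. Let $U$ solve \eqref{V} from time $S$, with a constant initial value larger than $S$ and than $\max V(S)$. Then $U\ge s/2$ and $U+Z\ge0$. The differences $E=U-V$ and $E'=U-V'$ satisfy $0\le E\le E'$. With $\delta=\alpha'-\alpha$ and
\[
\mathcal P(E)=\partial_sE-D\partial_x^2E+2(U+Z)E-E^2,
\]
we have $\mathcal P(E)=0$ and $\mathcal P(E')=\delta$. Let $\varphi(s)=\cosh^{-2}(\sqrt\delta\,(s-S))$, so that $\varphi'=-2\varphi\sqrt{\delta(1-\varphi)}$. Then
\[
\mathcal P(\varphi E')=\varphi\big(\sqrt{1-\varphi}\,E'-\sqrt\delta\big)^2\ge0 .
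\]
Hence $E\le\varphi E'$. By Lemma \ref{lem:L1} and \eqref{low}, $\bar E'$ grows at most polynomially. So $\bar E(s)\to0$.

Finally, $\partial_sE\le D\partial_x^2E+E^2$. Put
\[
\theta(s)=\sup_{r\ge s}\bar E(r),\qquad B(s)=\sup_{0<u\le1}u^{1/2}\|E(s+u)\|_\infty<\infty .
\]
The $L^1\to L^\infty$ bound on $P_u$ gives $B(s)\le C\theta(s)+C\theta(s)B(s)$. Thus $\|E(s)\|_\infty\to0$, and $V\ge s/2-o(1)$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm:law}}

As an infimum of continuous affine functions of $\dot W$, $\Lambda_D$ is concave and upper semicontinuous. Test functions for which the integral in \eqref{Lambda} is finite exist, for instance normalized fourth powers of smooth functions. Any of them bounds $\Lambda_D$ above by a nondegenerate Gaussian variable. So $\Lambda_D<\infty$ and $p_D(\alpha)>0$. Completing the square in $\EE_0$ gives
\[
\Lambda_D\ge\inf_{s,x}\,(s^2+\bar Z-Z^2)>-\infty .
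\]
Adding $n\one_{|s|\le n}$ to $\xi\dot W$ gives a variable that is at least $\inf(s^2+\bar Z-Z^2+n\one_{|s|\le n})$. This tends to $\infty$ with $n$. By the Cameron--Martin theorem, $p_D(\alpha)<1$.

Concavity and \eqref{borell} show that $\log(1-p_D)$ is concave. It is finite, hence continuous. It is also negative and nonincreasing, and it tends to $0$ at $-\infty$. By concavity it is therefore strictly decreasing.

For $D<\infty$ we have $\Lambda_D\le\Lambda_\infty$, since the infimum is over a larger set. Add $-n\one_{[0,1]}(s)\cos2\pi x$ to $\dot W$. This leaves $\Lambda_\infty$ unchanged. It sends $\Lambda_D$ to $-\infty$ as $n\to\infty$, as one sees from a test function supported in $(0,1)\times(-\frac18,\frac18)$. By Cameron--Martin, $\p\{\Lambda_D<\alpha\le\Lambda_\infty\}>0$.

Finally, let $f_*$ be a normalized fourth power supported in $(0,1)^2$, and take $f(s,x)=D^{-1/2}f_*(s,x/\sqrt D)$. The integral in \eqref{Lambda} does not depend on $D$, and $\dot W(f)$ has variance $cD^{-1/2}$. There are $\lfloor D^{-1/2}\rfloor$ translates of $f$ with disjoint supports, and they give independent variables. So $\Lambda_D\to-\infty$ in probability as $D\to0$. \qed

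\section{Escape to the opposite phase}\label{sec:escape}

\begin{proof}[Proof of Proposition \ref{prop:escape}]
We first turn the bound on the mean into a bound at every site. Let $u_0$ be as in Lemma \ref{lem:semi}(a). For bounded $s$, \eqref{G4} gives $G_N(s,y)\le C+C\eps|y|^3$. On $[s_1,s_1+u_0]$ let $U$ solve
\[
\partial_sU=\A U+J\big[C+1+|\bar Z_N|+4C\eps|Z_N|^3\big],\qquad U(s_1)=V_N(s_1).
\]
By \eqref{kappa},
\[
0\le U(s)-e^{(s-s_1)\A}V_N(s_1)\le C',
\]
where $C'$ depends on $I$ and $\sup\Xi_N$ but not on $R$. In particular $U$ is bounded uniformly in $N$. So $4C\eps|U|^3+|e_N|\le1$ for large $N$, and $U$ is a supersolution of \eqref{VN}. Apply Lemma \ref{lem:semi}(a) to $H-V_N(s_1)\ge0$. With $s_2=s_1+u_0$ we get
\[
V_N(s_2)\le H-\tfrac12(H+R)+C' .
\]
Hence, for any prescribed $R'$, there is $s_2\in I+u_0$ such that $V_N(s_2)\le-R'$ for large $N$.

By \eqref{G3} there is $c_2>0$ such that $G_N(s,y)\le C(1+s^2)-3c_2y^2$ for $-y_N\le y\le0$. Let $\psi$ solve $\psi'=-c_2\psi^2$, $\psi(s_2)=-R'$, until it reaches $-y_N$, and let it be constant afterwards. For $R'\ge1/c_2$ the first stage lasts at most one unit of time. Put $\rho=C_2|\psi|$, a nondecreasing function. Since $y_N\asymp S_N$, we can fix $C_2$ so that $\rho\ge1+|s|+|\psi|$ on $[s_2,S_N]$ for all large $R'$.

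Let $B$ be the constant of Lemma \ref{lem:bar}. In the first stage,
\[
\psi'-G_N(s,\psi)\ge c_2\psi^2\ge B\rho^{7/4}
\]
if $R'$ is large. In the second stage, $\psi'-G_N(s,\psi)\ge c\eps^{-2}\ge B\rho^{7/4}$ if $N$ is large. Lemma \ref{lem:bar} gives $V_N\le-y_N+C\eps^{-3/4}$ on $[s_2+1,S_N]$, which implies \eqref{Eminus}.
\end{proof}

\section{Behavior away from the critical time}\label{sec:far}

\begin{proof}[Proof of Proposition \ref{prop:entr}]
Initially $\nu(x_*-x_c)/\eps\le V_N\le\nu/\eps$. Choose $c_1$ small and $C_1$ large so that $c_1S_N\le V_N(-S_N)\le C_1S_N$. By \eqref{G2} and \eqref{G3}, we can choose them so that also
\[
G_N(s,c_1|s|)\ge cs^2,\qquad G_N(s,C_1|s|)\le-s^2\qquad\text{for }C\le|s|\le S_N .
\]
Apply Lemma \ref{lem:bar} with $\rho=(2+C_1)|s|$, using $\psi=c_1|s|$ as a lower barrier and $\psi=C_1|s|$ as an upper barrier. Its hypotheses hold for $|s|\ge T_0$, if $T_0$ is large in terms of $B$. The error $B\rho^{3/4}$ is then at most $c_1|s|/2$. This proves (i) and (ii).
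\end{proof}

In the next statement time is not rescaled.

\begin{prop}\label{prop:stable}
Let $\delta>0$ and $\gamma\in(0,\frac16)$. Let $[t',t'']$ be an interval of length at most $\pi/\omega_N$ on which $h_N\ge-h_c+\delta$, and suppose $m(t')\ge x_c$. With probability tending to one, uniformly in these data, \eqref{H} holds with the sign $+$ on $[t'+\log^2N,t'']$. It holds on all of $[t',t'']$ if it holds at $t'$ with an exponent $\gamma'<\gamma$. The symmetric statement holds for the sign $-$.
\end{prop}

\begin{proof}
Fix $\gamma_1\in(0,\gamma)$, with $\gamma_1>\gamma'$ for the last assertion. Let $\mathcal M_i$ be the martingale part of $\sigma_t(i)$, and put $z(t)=\int_{t'}^te^{-(t-r)}J\,d\mathcal M(r)$. We have $\sum_jJ(j)^2\le\max J\le CN^{-2/3}$. Apply \eqref{ros} on unit time intervals with a large $p$, and take a union bound over sites and intervals. With probability tending to one,
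\[
\|z(t)\|_\infty\le N^{-1/3+\gamma_1},\qquad|\bar z(t)|\le N^{-1/2+\gamma_1}\qquad\text{on }[t',t''].
\]
The difference $u=m-z$ solves the cooperative system
\[
\partial_tu=-u+J\tanh\beta(u+z+h_N-J(0)\sigma).
\]
So it lies between the solutions of $x'=F(x,h_N)\mp CN^{-1/3+\gamma_1}$ started from $\min m(t')$ and $\max m(t')$.

On $[x_c,2]$ the function $F(\cdot,h_N)$ is concave, with $F(x_c,h_N)\ge c$ and $F(2,h_N)\le-1$. Hence both solutions stay in $[x_c,2]$, and there
\[
F(x,h_N)=-k(x,t)\,\big(x-X_+(h_N)\big),\qquad k\ge c .
\]
Also $|\frac d{dt}X_+(h_N)|\le CN^{-2/3}$. It follows that
\[
\|m(t)-X_+(h_N(t))\|_\infty\le e^{-c(t-t')}\|m(t')-X_+(h_N(t'))\|_\infty+CN^{-1/3+\gamma_1}.
\]
The right side is at most $CN^{-1/3+\gamma_1}$ after a time $\frac12\log^2N$, or at once under the additional hypothesis. From then on, averaging the equation for $u$ and expanding around $\bar m$ gives
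\[
\bar u'=F(\bar u,h_N)+O\big(|\bar z|+\|m-\bar m\|_\infty^2+N^{-1}\big)=F(\bar u,h_N)+O(N^{-1/2+\gamma_1}),
\]
because $\gamma_1<\frac16$. The same contraction estimate now gives the bound on $\bar m$.
\end{proof}

\section{Conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Formula \eqref{main1} and its variant follow from Proposition \ref{prop:stable}. To prove \eqref{main2} uniformly, take any sequence of initial configurations in $\Omega^+$. It suffices to prove convergence along the subsequences given by Proposition \ref{prop:conv}.

Let $\mathcal B_N^-$ be the event \eqref{Eminus}, and let $\mathcal B_N^+$ be the event that $V_N(s)\ge c_1s/2$ on $[\eps^{-1/2},S_N]$. We claim that, almost surely, $\mathcal B_N^-$ holds for all large $N$ if $\Lambda_D<\alpha$, and $\mathcal B^+_N$ holds for all large $N$ if $\Lambda_D>\alpha$.

Fix a sample point, and take $T\ge T_0$ large enough for Proposition \ref{prop:dich} with $c_0=c_1/2$. By Proposition \ref{prop:entr}(i), $\tau_N>-T$ and $c_0T\le V_N(-T)\le2C_1T$ for large $N$. Suppose the claim fails along a subsequence. Extract a further one along which $V_N(-T)$ converges weakly-$*$, and let $V$ be the solution given by Proposition \ref{prop:conv}.
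\begin{itemize}
\item If $\Lambda_D<\alpha$, Proposition \ref{prop:dich}(i) and the convergence $V_N\to V$ verify the hypothesis of Proposition \ref{prop:escape}, with $I=(-T,\tau)$. So $\mathcal B_N^-$ holds eventually.
\item If $\Lambda_D>\alpha$, Proposition \ref{prop:dich}(ii) gives $T'\ge T_0$ with $V(T')\ge T'/3$. Then $V_N(T')\ge c_1T'$ for large $N$. So $\mathcal B_N^+$ holds eventually, by Proposition \ref{prop:entr}(ii).
\end{itemize}
In both cases we have a contradiction, and the claim follows. Since $\Lambda_D$ has no atoms, $\liminf\p(\mathcal B_N^\pm)\ge p_\pm$.

Consider now the deterministic time $t'=\eta/(2\omega_N)$ and the corresponding rescaled time $s'\asymp1/\eps$. By \eqref{mom} with $p=4$ and a union bound, $\eps\|Z_N(s')\|_\infty\to0$ in probability. So, outside an event of vanishing probability,
\[
m(t')\ge x_c\ \text{ on }\mathcal B_N^+,\qquad m(t')\le-x_*+o(1)\le-x_c\ \text{ on }\mathcal B_N^- .
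\]
The Markov property at $t'$ and Proposition \ref{prop:stable} give $\liminf\p\{\HH_\gamma^\pm([\eta,\frac\pi2])\}\ge p_\pm$. These two events are disjoint and $p_++p_-=1$. This proves \eqref{main2}.
\end{proof}

Corollary \ref{cor:kac} follows from Theorems \ref{thm:law} and \ref{thm:main} and Lemma \ref{lem:kac}.

\begin{proof}[Proof of Corollary \ref{cor:cycles}]
The process is invariant under reversal of all spins combined with a time shift by half a period. Theorem \ref{thm:main} gives the transition probabilities from $\iota_k=1$, and Proposition \ref{prop:stable} gives those from $\iota_k=-1$. The errors are $o(1)$, uniformly in $k$ and in the configuration. This proves the first assertion.

Every configuration lies below the one with all spins $+1$, which belongs to $\Omega^+$. The dynamics preserves order and $\Omega^-$ is a decreasing set. So, by symmetry, from any configuration at time $t_k$ we have $\iota_{k+1}=1$ with probability at least $p_--o(1)$. Put $u_k=\p\{\iota_k=0\}$ and $v_k=\p\{\iota_k=1\}$. Uniformly in $k$,
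\[
u_{k+1}\le p_+u_k+o(1),\qquad v_{k+1}=1-p_+v_k+O(u_k)+o(1).
\]
Since $p_+<1$, we obtain $u_{k_N}\to0$ and $v_{k_N}\to1/(2-p_-)$, the stationary weight of the state $1$. A change of phase corresponds to $\iota_k=\iota_{k+1}=1$.
\end{proof}

\appendix
\section{Appendix}

\paragraph{Two classical inequalities.} Let $M$ be a martingale started from $0$, with jumps bounded by $j$. For $p\ge2$, the Burkholder--Rosenthal inequality \cite{Bu} gives
\begin{equation}\label{ros}
\E\sup|M|^p\le C_p\big(\E\langle M\rangle_\infty^{p/2}+j^p\big).
\end{equation}
Let $\p$ be a Gaussian Radon measure on a locally convex space, and let $\theta\in(0,1)$. Borell's theorem \cite{Bo} states that, for Borel sets with $B\supset\theta B_0+(1-\theta)B_1$,
\begin{equation}\label{borell}
\p(B)\ge\p(B_0)^\theta\,\p(B_1)^{1-\theta}.
\end{equation}

\paragraph{The spectrum of a Kac interaction.}

\begin{lemma}\label{lem:kac}
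Suppose $\ell/\ell_*\to\ell_0\in(0,\infty]$. Then \eqref{J} holds. If $\ell_0=\infty$, (I) holds with $K=0$. If $\ell_0<\infty$ and $d\ge2$, (I) holds with $K$ given by \eqref{K}. If $\ell_0<\infty$ and $d=1$, then $K_N\le C$, $g_k\ge c\min(k^2,1/\eps)$ for $|k|\le N/2$, and $g_k\to D(2\pi k)^2$ for each fixed $k$.
\end{lemma}

\begin{proof}
In all cases $\ell\ge cL^{2/3}$, so $\max J\le C\ell^{-d}\le CN^{-2/3}$. Put $\delta=\ell/L$ and $p_k=2\pi\delta k$, for $k\in(-L/2,L/2]^d$. Poisson summation gives
\[
\ell^{-d}\sum_i\phi(i/\ell)e^{-\mathrm ip_k\cdot i/\ell}=\hat\phi(p_k)+O(\ell^{-n})\qquad\text{for every }n .
\]
We have $1-\hat\phi(p)\asymp\min(1,|p|^2)$, and $1-\hat\phi(p)\sim\phi_2|p|^2/2$ as $p\to0$. Remove the term $i=0$ and normalize. Uniformly in $k\ne0$,
\[
\lambda_k=\hat\phi(p_k)+O(\ell^{-d}),\qquad 1-\lambda_k=(1+o(1))(1-\hat\phi(p_k)).
\]
This gives $\Delta_N\asymp N^{1/3}\delta^2$ and the assertions on $g_k$. Put $\Sigma=\sum_{k\ne0}\hat\phi(p_k)^2/(1-\hat\phi(p_k))$. Since $\hat\phi$ decays rapidly and $N^{2/3}\ell^{-2d}\to0$,
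\[
K_N=(1+o(1))N^{-1/3}\Sigma+o(1).
\]
The sum $\Sigma$ is bounded when $\delta$ is bounded below. As $\delta\to0$,
\[
\Sigma\sim\frac1{6\phi_2\delta^2}\ \ (d=1),\qquad \Sigma\sim\frac{\log(1/\delta)}{\pi\phi_2\delta^2}\ \ (d=2),\qquad \Sigma\sim\frac1{(2\pi\delta)^d}\int\frac{\hat\phi^2}{1-\hat\phi}\ \ (d\ge3).
\]
The first two formulas follow from $\sum_{k\neq0}k^{-2}=\pi^2/3$ in $\mathbb Z$ and $\sum_{0<|k|\le n}|k|^{-2}\sim2\pi\log n$ in $\mathbb Z^2$. The third is the convergence of a Riemann sum. Substituting $\delta=\ell N^{-1/d}$ proves the lemma.
\end{proof}

\paragraph{Comparison with spatially constant barriers.} The following pathwise estimate needs no bound on $\|Z_N\|_\infty$.

\begin{lemma}\label{lem:bar}
For every $\Xi_0$ there is a constant $B$ with the following property. Suppose $\Xi_N\le\Xi_0$. Let $\psi,\rho$ be Lipschitz real functions on $[s_0,s_1]\subset[-S_N,S_N]$, with $\rho\ge1+|s|+|\psi|$ and $\rho'\ge-\rho^2/2$.
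\begin{itemize}
\item[(a)] If $V_N(s_0)\le\psi(s_0)$ and $\psi'\ge G_N(s,\psi)+B\rho^{7/4}$, then $V_N\le\psi+B\rho^{3/4}$ on $[s_0,s_1]$.
\item[(b)] If $V_N(s_0)\ge\psi(s_0)$ and $\psi'\le G_N(s,\psi)-B\rho^{7/4}$, then $V_N\ge\psi-B\rho^{3/4}$ on $[s_0,s_1]$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $f=C_0(1+\rho|Z_N|+Z_N^2+|\bar Z_N|)$. By \eqref{G1}, if $C_0$ is large, then for every function $w$
\begin{equation}\label{tay}
|G_N(s,\psi+w+Z_N)+\bar Z_N+e_N-G_N(s,\psi)|\le f+C(\rho|w|+w^2).
\end{equation}
Let $w\ge0$ solve $\partial_sw=(\A-\rho)w+Jf$ with $w(s_0)=0$. We have $\|f\|_2\le C\rho\zeta_N$ and $\rho\ge1+|s|$. By \eqref{kappa},
\[
\|w(s)\|_\infty\le C\int_{s_0}^s\Big[e^{-(s-r)/2}(1+\kappa(s-r))\Big]\Big[\frac{\zeta_N(r)}{(1+|r|)^{1/6}}\Big]\Big[e^{-\frac12\int_r^s\rho}\rho(r)^{7/6}\Big]dr .
\]
Apply H\"older's inequality with exponents $2,12,\frac{12}5$. The first two factors contribute at most $C\Xi_0$. For the third, $\rho'\ge-\rho^2/2$ gives
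\[
\frac d{dr}\Big(\rho(r)^{9/5}e^{-\frac65\int_r^s\rho}\Big)\ge\frac3{10}\,\rho(r)^{14/5}e^{-\frac65\int_r^s\rho},
\]
so it contributes at most $C\rho(s)^{3/4}$. Thus $\|w(s)\|_\infty\le C\Xi_0\rho(s)^{3/4}$.

Since $J$ and $\A$ act on constants as $1$ and $0$,
\[
(\partial_s-\A)(\psi\pm w)=\psi'\mp\rho w\pm Jf .
\]
Take $B=C(1+\Xi_0)^2$ with $C$ large. By \eqref{tay}, $\psi+w$ is a supersolution of \eqref{VN} in case (a), and $\psi-w$ is a subsolution in case (b). The comparison principle completes the proof.
\end{proof}

\end{document}
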